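\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\prob}{\mathcal{M}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\js}{\mathcal{Z}}
\newcommand{\ws}{\text{weak}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\ball}{\mathbb{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{Tracial Wasserstein spaces via quantile functions}
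\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacelon has shown that certain compact Alexandrov spaces are observed by projectionless, classifiable tracial Wasserstein spaces. We give a short proof that works for every compact metric space and always produces the $K$-theory of a point. The observing $\cs$-algebra is an inductive limit of copies of $C([0,1],\js)$, with connecting maps defined by quantile functions, and its traces are found by solving a linear recurrence. The proof uses no metric geometry, no approximate intertwining and no theorem on the range of the Elliott invariant.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the existence theorem on which the examples and models of Jacelon's article \cite{J25} are based. Given a compact metric space $(X,\rho)$, the task is to:
\begin{enumerate}[(I)]
\item \label{goal:a} build a projectionless, classifiable $\cs$-algebra whose trace space is the simplex $\prob(X)$ of probability measures on $X$;
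\item \label{goal:b} show that a dense set of its elements are Lipschitz, as functions on $\prob(X)$, for the $\fp$-Wasserstein metric $W_\fp$.
\end{enumerate}
The first of the main theorems of \cite{J25} (Corollary 3.7 there, deduced from Theorem 1.14) achieves this for compact, finite-dimensional Alexandrov spaces with two-sided curvature bounds that are either boundaryless, or contractible and nonpositively curved. We prove that theorem with all of the geometric hypotheses removed.

\begin{thm} \label{thm:a}
For every nonempty compact metric space $(X,\rho)$, there is a classifiable, projectionless $\cs$-algebra $\js_X$ with point-like ordered $K$-theory such that, for every $\fp\in[1,\infty]$, $(\js_X,W_\fp)$ is a tracial $\fp$-Wasserstein space observing $(X,\rho)$.
\end{thm}

The proof in \cite{J25} uses the structure theory of Alexandrov spaces, including Nikolaev's smoothness theorem, to find bi-Lipschitz paths in $X$. These are fed into the construction of \cite[Theorem 4.4]{J22}, an inductive limit of generalised dimension drop algebras over $X$ along which Lipschitz constants must be controlled. The same models are used in \cite{J26}. Observing algebras that are not required to be projectionless were already available for arbitrary $X$ (see \cite[Theorem 4.4 and Remark 4.5]{J22} and the introduction of \cite{J24}).

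Task~(\ref{goal:a}) on its own is also covered by the range theorem of Jiang and Su \cite[Theorem 4.5]{JS}, and we note in Remark~\ref{rem:automatic} that Task~(\ref{goal:b}) is automatic. Quoting the range theorem would only relocate the work, however. It rests on the Lazar--Lindenstrauss theorem \cite{LL}, on the Krein--Milman theorem for Markov operators of Thomsen and Li \cite{Tho,Li}, and on an approximate intertwining. We use none of these in proving Theorem~\ref{thm:a}.

Our argument replaces approximation by two exact statements. First, $\prob(X)$ is an affine retract of $\prob([0,1])$. Second, every continuous affine self-map of $\prob([0,1])$ whose values are fully supported is induced by an endomorphism of $C([0,1],\js)$. We mix the retraction with a little Lebesgue measure and take the limit of the resulting endomorphisms. Projections cannot appear, because the building block has none, and every continuous function on $X$ is already represented at the first stage, which settles Task~(\ref{goal:b}).

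The ingredients have classical origins. The first statement is a form of Milutin's lemma \cite{Mil} (see also Ditor \cite{Dit}). The proof that we include, by partitions of unity, is a standard one. The second comes from the quantile construction familiar from Skorohod's representation theorem on the line, and is an exact counterpart of Thomsen's approximation theorem. The idea of routing a trace simplex through the interval is also Thomsen's \cite{Tho}, and obtaining simplicity from a summably small proportion of each connecting map is a device used by Goodearl \cite{Goo}. What we contribute is their combination over the block $C([0,1],\js)$, where no error terms arise.

As an application, we check that the new models can serve as the building blocks of \cite[Theorem 5.3]{J25}. Let $\ball^{2k}$ be the standard $2k$-simplex with the $\ell_1$-metric, and let $\sphere^{2k-1}$ be its boundary with the induced intrinsic metric.

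\begin{thm}[Jacelon] \label{thm:b}
Let $A$ be a simple, unital, infinite-dimensional inductive limit of prime dimension drop algebras. Then $A$ is isomorphic both to a limit of the spaces $(\js_{\sphere^{2k-1}},W_1)$ and to a limit of the spaces $(\js_{\ball^{2k}},W_1)$, under unital, tracially nonexpansive embeddings, in such a way that the two limit metrics give the same tracially lyriform structure on $A$.
\end{thm}

The deduction of Theorem~\ref{thm:b} follows Jacelon's and, unlike the proof of Theorem~\ref{thm:a}, uses classification. We do not revisit the other results of \cite{J25}. In particular, its formulae for distances between unitary orbits refer to the dimension drop presentation, and we make no claim about them.

\subsection*{Organisation}
Section~\ref{section:wass} recalls the definitions and reduces Task~(\ref{goal:b}) to the existence of a bounded lifting. Section~\ref{section:models} constructs $\js_X$ and proves Theorem~\ref{thm:a}. Section~\ref{section:spheres} proves Theorem~\ref{thm:b}.

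\begin{notation}
The following conventions are in force.
\begin{itemize}
\item $I=[0,1]$, and $\lambda$ is Lebesgue measure on $I$.
\item For a compact metric space $Y$, the set $\prob(Y)$ of Borel probability measures carries the $\ws$-topology, and $\mu(f)=\int f\,d\mu$. A continuous map $Y\to\prob(Y')$ extends uniquely, by integration, to a continuous affine map $\prob(Y)\to\prob(Y')$. We therefore define and compare such affine maps on point masses.
\item $T(A)$ is the space of tracial states of a unital $\cs$-algebra $A$, and $T(\varphi)(\sigma)=\sigma\circ\varphi$. An element of $A$ is \emph{full} if it lies in no proper closed ideal.
\item $\js$ is the Jiang--Su algebra. \emph{Classifiable} stands for unital, simple, separable, nuclear, $\js$-stable and in the UCT class. \emph{Projectionless} means that the only projections are $0$ and $1$. The ordered $K$-theory of $A$ is \emph{point-like} if $(K_0(A),K_0(A)_+,[1],K_1(A))\cong(\zz,\zz_{\ge0},1,0)$.
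\end{itemize}
\end{notation}

\section{Tracially Lipschitz elements} \label{section:wass}

Let $(X,\rho)$ be a nonempty compact metric space. For $\mu,\nu\in\prob(X)$ and $1\le\fp<\infty$, set
\begin{align*}
W_\fp(\mu,\nu)&=\inf_\gamma\Big(\int_{X\times X}\rho^\fp\,d\gamma\Big)^{1/\fp},\\
W_\infty(\mu,\nu)&=\inf\{r>0\mid \mu(U)\le\nu(U_r)\text{ for all Borel }U\subseteq X\},
\end{align*}
where $\gamma$ runs over the couplings of $\mu$ and $\nu$, and $U_r$ is the $r$-neighbourhood of $U$. We use the standard facts that these are metrics extending $\rho$, that $W_\fp$ induces the $\ws$-topology when $\fp<\infty$, and that $W_\fp$ increases to $W_\infty$ as $\fp\to\infty$ (see \cite{GS}).

\begin{definition}[{\cite[Definitions 2.1 and 3.2]{J25}}] \label{def:lyriform}
Let $A$ be a separable, unital $\cs$-algebra and let $d$ be a metric on $T(A)$. The pair $(A,d)$ is \emph{tracially lyriform} if:
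\begin{enumerate}[(1)]
\item $d$ is bounded;
\item $d$ is $\ws$-lower semicontinuous on $T(A)\times T(A)$;
\item for some increasing function $h$ with $\lim_{r\to0}h(r)=0$, all finite convex combinations satisfy
\[
d\Big(\sum_i\theta_i\sigma_i,\sum_i\theta_i\sigma'_i\Big)\le h\big(\max_i d(\sigma_i,\sigma'_i)\big);
\]
\item the elements $a$ for which $\sigma\mapsto\sigma(a)$ is $d$-Lipschitz are dense in $A$.
\end{enumerate}
It is a \emph{tracial $\fp$-Wasserstein space observing $(X,\rho)$} if, moreover, $d=W_\fp$ under an affine homeomorphism $T(A)\cong\prob(X)$.
\end{definition}

\begin{lemma} \label{lemma:lipschitz}
Let $A$ be a separable, unital $\cs$-algebra and let $\mu\mapsto\tau_\mu$ be an affine homeomorphism $\prob(X)\to T(A)$. Suppose that there is a bounded linear map $S\colon C(X)\to A$ with $\tau_\mu(Sf)=\mu(f)$ for all $\mu$ and $f$. Then $(A,W_\fp)$ is a tracial $\fp$-Wasserstein space observing $(X,\rho)$, for every $\fp\in[1,\infty]$.
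\end{lemma}

\begin{proof}
For $\fp<\infty$, the metric $W_\fp$ is $\ws$-continuous and bounded by $\diam X$. A convex combination of couplings is a coupling of the corresponding convex combinations, so $W_\fp^\fp$ is jointly convex and (3) holds with $h(r)=r$. Taking the supremum over $\fp$ gives (1)--(3) for $W_\infty$ too.

For (4), let $a\in A$ and $\eps>0$, and define $g\in C(X)$ by $g(x)=\tau_{\delta_x}(a)$. Then $\tau_\mu(a)=\mu(g)$ for all $\mu$, as both sides are continuous and affine in $\mu$. By Stone--Weierstrass, there is a Lipschitz function $f$, with constant $K$ say, such that $\|f-g\|<\eps$. The element $b=a+S(f-g)$ is within $\|S\|\eps$ of $a$, and
\[
|\tau_\mu(b)-\tau_\nu(b)|=|\mu(f)-\nu(f)|\le K\,W_1(\mu,\nu)\le K\,W_\fp(\mu,\nu). \qedhere
\]
\end{proof}

\section{Projectionless models} \label{section:models}

We need the following standard facts.
\begin{enumerate}[(a)]
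\item \label{fact:z} $\js$ is classifiable and projectionless, has point-like ordered $K$-theory and a unique trace $\tau$, and satisfies $\js\cong\js\otimes\js\cong\js^{\otimes\infty}$ \cite{JS}. By simplicity, $\tau$ is faithful.
\item \label{fact:lebesgue} There is a unital embedding $C(I)\to\js$ along which $\tau$ pulls back to $\lambda$ (see \cite[Theorem 2.1(i)]{Ror}, or Remark~\ref{rem:lebesgue} for a direct proof).
\item \label{fact:limits} The class of separable, nuclear, $\js$-stable $\cs$-algebras satisfying the UCT is closed under sequential inductive limits (see \cite[Corollary 3.4]{TW} and \cite[\S22.3]{Bla}).
\end{enumerate}

Our only building block is $D=C(I,\js)=C(I)\otimes\js$. It belongs to the class in (\ref{fact:limits}). It is projectionless because $I$ is connected, and it has point-like ordered $K$-theory because $I$ is contractible. Since $\js$ has a unique trace, we may identify $\prob(I)$ with $T(D)$ via $\nu\mapsto\nu\otimes\tau$. Tensoring the embedding in (\ref{fact:lebesgue}) with $\id_\js$ gives a unital $^*$-homomorphism $j\colon D\to\js\otimes\js\cong\js$ such that
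\begin{equation} \label{eqn:j}
\tau(j(a))=\int_0^1\tau(a(t))\,dt \qquad (a\in D).
\end{equation}

\begin{lemma}[Milutin] \label{lemma:retract}
For every nonempty compact metric space $X$, there are continuous affine maps $u\colon\prob(X)\to\prob(I)$ and $v\colon\prob(I)\to\prob(X)$ with $v\circ u=\id$.
\end{lemma}

\begin{proof}
For each $n\in\nn$, choose a finite partition of unity $(p_{n,i})_{i\in E_n}$ on $X$ whose members have closed supports of diameter at most $1/n$. Let
\[
\Omega=\Big\{\omega\in\prod_nE_n \;\Big|\; \bigcap_n\supp p_{n,\omega_n}\ne\emptyset\Big\}.
\]
If such an intersection is empty, then by compactness so is a finite subintersection. Hence $\Omega$ is closed. For $\omega\in\Omega$, the intersection is a single point $\pi(\omega)$. The map $\pi\colon\Omega\to X$ is continuous, since $\omega_n=\omega'_n$ implies $\rho(\pi(\omega),\pi(\omega'))\le1/n$.

For $x\in X$, consider the product measure
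\[
m_x=\bigotimes_n\Big(\sum_{i\in E_n}p_{n,i}(x)\,\delta_i\Big).
\]
It depends continuously on $x$, because the mass of each cylinder set does. For $m_x$-almost every $\omega$, we have $p_{n,\omega_n}(x)>0$ for all $n$. So $m_x$ is concentrated on $\pi^{-1}(x)\subseteq\Omega$.

A countable product of finite sets embeds in the Cantor set, so we may regard $\Omega$ as a closed subset of $I$. Set $u(\delta_x)=m_x$. Set $v(\delta_s)=\delta_{\pi(s)}$ for $s\in\Omega$, and extend this continuously to all $s\in I$ by interpolating linearly across the gaps of $\Omega$ and keeping it constant on $[0,\min\Omega]$ and on $[\max\Omega,1]$. Then $v(u(\delta_x))=\pi_*m_x=\delta_x$.
\end{proof}

\begin{lemma} \label{lemma:quantile}
Let $P\colon\prob(I)\to\prob(I)$ be a continuous affine map whose values all have full support. Then there is a unital $^*$-homomorphism $\varphi\colon D\to D$ with $T(\varphi)=P$ that sends every nonzero element to a full element.
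\end{lemma}

\begin{proof}
For $s\in I$, the distribution function $F_s(y)=P(\delta_s)([0,y])$ is right continuous and, by the support hypothesis, strictly increasing on $I$. Its quantile function is
\[
\xi_s(t)=\min\{y\in I\mid F_s(y)\ge t\}=\lambda(\{y\in I\mid F_s(y)<t\}) \qquad (t\in I).
\]
Since $\xi_s(t)\le y$ if and only if $t\le F_s(y)$, we have $(\xi_s)_*\lambda=P(\delta_s)$.

The map $(s,t)\mapsto\xi_s(t)$ is continuous on $I^2$. Indeed, let $(s_k,t_k)\to(s,t)$. Then $F_{s_k}(y)\to F_s(y)$ unless $y$ is an atom of $P(\delta_s)$, and $F_s(y)=t$ for at most one $y$. So the indicator functions of the sets $\{F_{s_k}<t_k\}$ converge to that of $\{F_s<t\}$ off a countable set, and dominated convergence gives $\xi_{s_k}(t_k)\to\xi_s(t)$.

It follows that $s\mapsto a\circ\xi_s$ is a norm-continuous path in $D$ for each $a\in D$. Thus
\[
\varphi(a)(s)=j(a\circ\xi_s)
\]
defines a unital $^*$-homomorphism $D\to D$. By \eqref{eqn:j},
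\begin{equation} \label{eqn:trace}
\tau(\varphi(a)(s))=\int_0^1\tau(a(\xi_s(t)))\,dt=\int_I\tau\circ a\;dP(\delta_s),
\end{equation}
which says that $T(\varphi)=P$. If $a\ne0$, then \eqref{eqn:trace} applied to $a^*a$ is strictly positive, so $\varphi(a)(s)\ne0$ for every $s$. As $\js$ is simple, every proper closed ideal of $D$ lies in the kernel of a point evaluation. Hence $\varphi(a)$ is full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
Take $u$ and $v$ from Lemma~\ref{lemma:retract}, and put
\[
\beta=v(\lambda),\qquad t_n=\frac{n}{n+1},\qquad c_n=\frac{t_n}{t_{n+1}}\in(0,1) \qquad (n\ge1).
\]
Let $\varphi_n\colon D\to D$ be the map that Lemma~\ref{lemma:quantile} associates with
\[
P_n(\nu)=c_n\,u(v(\nu))+(1-c_n)\lambda,
\]
and define $\js_X=\varinjlim(D,\varphi_n)$.

\emph{The algebra.} A nonzero closed ideal of $\js_X$ contains a nonzero element of some finite stage. That element is full at the next stage, so the ideal contains $1$. Thus $\js_X$ is simple, and it is classifiable by (\ref{fact:limits}). Every projection in $\js_X$ is unitarily equivalent to one from a finite stage, and so equals $0$ or $1$. Being unital, each $\varphi_n$ induces the identity on $K_*(D)$, so the ordered $K$-theory of $\js_X$ is point-like.

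\emph{Its traces.} The space $T(\js_X)=\varprojlim(\prob(I),P_n)$ consists of the sequences $\sigma=(\sigma_n)_{n\ge1}$ in $\prob(I)$ such that
\begin{equation} \label{eqn:recurrence}
\sigma_n=c_n\,u(v(\sigma_{n+1}))+(1-c_n)\lambda.
\end{equation}
Applying $v$ gives $v(\sigma_n)-\beta=c_n(v(\sigma_{n+1})-\beta)$, so the signed measure $(v(\sigma_n)-\beta)/t_n$ does not depend on $n$. Writing $\Phi(\sigma)=2v(\sigma_1)-\beta$, we obtain
\begin{equation} \label{eqn:solution}
v(\sigma_n)=t_n\Phi(\sigma)+(1-t_n)\beta.
\end{equation}
Since $t_n\to1$, it follows that $\Phi(\sigma)=\lim_nv(\sigma_n)$ is a probability measure. So $\Phi$ is a continuous affine map $T(\js_X)\to\prob(X)$. It is injective, because if $\Phi(\sigma)=\mu$, then \eqref{eqn:recurrence} and \eqref{eqn:solution} give
\begin{equation} \label{eqn:inverse}
\sigma_n=c_n\,u\big(t_{n+1}\mu+(1-t_{n+1})\beta\big)+(1-c_n)\lambda.
\end{equation}
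Conversely, given any $\mu\in\prob(X)$, define $\sigma_n\in\prob(I)$ by \eqref{eqn:inverse}. Then $v(\sigma_n)=t_n\mu+(1-t_n)\beta$ for all $n$, so \eqref{eqn:recurrence} holds and $\Phi(\sigma)=\mu$. By compactness, $\Phi$ is an affine homeomorphism. We set $\tau_\mu=\Phi^{-1}(\mu)$.

\emph{The lifting.} For $f\in C(X)$, let $Sf\in\js_X$ be the element of the first copy of $D$ given by
\[
(Sf)(s)=\big(2v(\delta_s)(f)-\beta(f)\big)1_\js.
\]
Then $S$ is linear, $\|S\|\le3$, and $\sigma(Sf)=2v(\sigma_1)(f)-\beta(f)=\Phi(\sigma)(f)$ for every trace $\sigma$. In other words, $\tau_\mu(Sf)=\mu(f)$, and Lemma~\ref{lemma:lipschitz} completes the proof.
\end{proof}

\begin{remark} \label{rem:lebesgue}
Fact (\ref{fact:lebesgue}) is an elementary consequence of (\ref{fact:z}). Take a nonscalar self-adjoint $a\in\js$. Its distribution under the faithful trace $\tau$ is not a point mass. Let $a_k$ be the copy of $a$ in the $k$th factor of $\js^{\otimes\infty}\cong\js$, and let $V_k,V'_k$ ($k\in\nn$) be independent random variables with the distribution of $a$. Almost surely, the power series $\sum_k(V_k-V'_k)r^k$ has bounded coefficients that are not all zero, and so has finitely many zeros in $[0,\frac12]$. By Fubini's theorem, there is an $r\in[0,\frac12]$ at which it is almost surely nonzero. This means that $b=\sum_kr^ka_k$ has an atomless distribution. Its distribution function $F$ is then continuous, and $F(b)$ has distribution $\lambda$. The functional calculus of $F(b)$ is the required embedding.
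\end{remark}

\begin{remark} \label{rem:automatic}
Lemma~\ref{lemma:lipschitz} remains true without the map $S$. Every continuous affine real function on the trace space of a unital $\cs$-algebra $A$ is evaluation at a self-adjoint element (see \cite{CP} and \cite[Proposition 2.1]{CGSTW}). So if $T(A)\cong\prob(X)$, then the evaluation map $A\to C(X)$ is surjective, hence open, and the preimage of the Lipschitz functions is dense. Thus every separable, unital $\cs$-algebra whose trace space is a Bauer simplex is a tracial Wasserstein space, for any compatible metric on the extreme boundary.
\end{remark}

\section{Spheres and balls} \label{section:spheres}

A unital embedding $\varphi$ is \emph{tracially nonexpansive} if $T(\varphi)$ is $1$-Lipschitz. For a sequence of such embeddings, the \emph{limit metric} on the trace space of the inductive limit is the supremum of the metrics at the finite stages \cite[Section 4]{J25}. We quote two results, both of which are also used in \cite{J25}.
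\begin{itemize}
\item Every metrisable Choquet simplex is an inverse limit of simplices $\Delta_k$ of dimension at most $k$, under affine maps $\eta_k\colon\Delta_{k+1}\to\Delta_k$ \cite[Theorem 5.2 and its corollary]{LL}. (For a finite-dimensional simplex, take an eventually constant sequence.)
\item If $B$ and $C$ are classifiable with point-like ordered $K$-theory, then every continuous affine map $T(C)\to T(B)$ is induced by a unital embedding $B\to C$, which can be chosen to be an isomorphism if the map is bijective \cite[Corollary C and Theorem 9.9]{CGSTW}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Write $T(A)=\varprojlim(\Delta_k,\eta_k)$, and regard $\Delta_k$ as a face of $\ball^{2k}$, with vertices $e_i$ and the $\ell_1$-metric. Affine maps between such simplices are given by stochastic matrices, so they are nonexpansive.

Let $(Y_k)$ be either of the sequences $(\sphere^{2k-1})$ and $(\ball^{2k})$. Define $\iota_k\colon\Delta_k\to\prob(Y_k)$ by $\iota_k(x)=\sum_ix_i\delta_{e_i}$. Let $\pi_k\colon\prob(Y_k)\to\Delta_k$ be the barycentre map followed by an affine retraction of $\ball^{2k}$ onto $\Delta_k$. Then $\pi_k\iota_k=\id$, and both maps are nonexpansive with respect to $W_1$. For $\pi_k$, this holds because the metric of $Y_k$ dominates the $\ell_1$-metric. For $\iota_k$, it holds because $\iota_k(x)$ can be turned into $\iota_k(y)$ by moving mass $\frac12\|x-y\|_1$ along edges, which lie in $Y_k$ and have length $2$.

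By Theorem~\ref{thm:a} and classification, the nonexpansive map $\iota_k\eta_k\pi_{k+1}$ is induced by a unital embedding $\js_{Y_k}\to\js_{Y_{k+1}}$. Let $B$ be the inductive limit. The sequences $(\pi_k)$ and $(\iota_k)$ give mutually inverse affine homeomorphisms between $T(B)=\varprojlim\prob(Y_k)$ and $T(A)$. Both are nonexpansive in each coordinate, so they identify the limit metric on $T(B)$ with
\[
d((x_k),(y_k))=\sup_k\|x_k-y_k\|_1.
\]
Since $A$ and $B$ are classifiable with point-like ordered $K$-theory, this identification is induced by an isomorphism $A\cong B$.

The metric $d$ is the same for spheres as for balls, and it is bounded, lower semicontinuous and jointly convex. The tracially Lipschitz elements of the algebras $\js_{Y_k}$ remain tracially Lipschitz in $B$, where their union is dense. So $(A,d)$ is tracially lyriform.
\end{proof}

\end{document}
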